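\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\oM}{\overline{\mathscr M}}
\newcommand{\SR}{\mathscr R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fPic}{\mathfrak{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\bN}{\mathbf N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BC}{\mathbf{BC}^*_\omega}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
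\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gromov--Witten cycles as effective cycles of punctured R-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the effective cycles of Chen--Janda--Ruan, which are the correction terms to quantum Lefschetz in the logarithmic gauged linear sigma model. They were conjectured to be tautological, in cohomology and in Chow, whenever the Gromov--Witten cycles of the ambient space are.

We prove that effective cycles are universal. Every smooth projective variety $Z$ of dimension at least two is a divisor in a variety $X$ with tautological Gromov--Witten cycles, in such a way that each Gromov--Witten cycle of $Z$ of nonzero degree is an explicit multiple of the push-forward of a single effective cycle of $X$. Hence the cohomological conjecture implies the Levine--Pandharipande conjecture for all targets.

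We also disprove the conjecture in Chow. It fails in genus one for rational surfaces, and in genus two for an ample divisor. The cohomological conjecture remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A basic problem in Gromov--Witten theory is to compare a smooth divisor $Z\subset X$ with its ambient space. In higher genus, the theory of $Z$ differs from the twisted theory of $X$ by correction terms. This paper is about how complicated these terms can be.

\subsubsection{Effective cycles}
Let $X$ be a smooth projective variety, and $s$ a section of a line bundle $\bN$ cutting out a smooth divisor $\iota\colon Z\to X$. Building on \cite{CJR21}, Chen, Janda and Ruan \cite{CJR} construct a proper stack $\SR_{g,\varsigma}(X,\beta)$ of \emph{punctured R-maps}, where $\varsigma=(c_1,\dots,c_k)$ is a list of negative contact orders. A point with smooth domain is a stable map $f\colon (C,p_1,\dots,p_k)\to X$ of genus $g$ and class $\beta$ such that
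\[
\omega_C\otimes f^*\bN^{-1}\cong\cO_C\Big(\sum_i(|c_i|-1)p_i\Big).
\]
The section $s$ determines a \emph{reduced virtual cycle}. The \emph{effective cycles} of $(X,Z)$ are the push-forwards to $\oM_{g,k}$ of the classes
\[
\psi_{\min}^j\cdot\prod_i\ev_i^*\alpha_i\cap[\SR_{g,\varsigma}(X,\beta)]^{\red},
\]
where the $\alpha_i$ are cohomology or Chow classes on $X$, and $\psi_{\min}$ is a natural divisor class. We will only use $j=0$.

\subsubsection{Two conjectures}
The \emph{Gromov--Witten cycles} of $X$ are the push-forwards to $\oM_{g,n}$ of the classes $\prod_i\ev_i^*\alpha_i\cap[\oM_{g,n}(X,\beta)]^{\vir}$. The following was proposed by Levine--Pandharipande \cite{LP}, and with insertions in \cite{ABPZ}.

\begin{conjecture}\label{conj:LP}
The Gromov--Witten cycles of any smooth projective variety are tautological in cohomology.
\end{conjecture}

Known cases include toric varieties \cite{GP}, curves \cite{FP05,Ja}, complete intersections in projective space \cite{ABPZ}, and varieties with a simple normal crossings degeneration whose strata satisfy the conjecture \cite{MR}. For effective cycles, \cite[\S 9.8]{CJR} makes the following conjecture, which we state for the targets above.

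\begin{conjecture}\label{conj:CJR}
If the Gromov--Witten cycles of $X$ are tautological in cohomology (resp.\ in Chow), then so are the effective cycles of $(X,Z)$.
\end{conjecture}

It is verified there in genus one for ample $Z$. We disprove it in Chow, and show that in cohomology it is at least as strong as Conjecture~\ref{conj:LP}. We do not settle either cohomological conjecture.

\subsection{The comparison formula}

\begin{definition}\label{def:trapped}
A nonzero effective curve class $\beta\in H_2(Z)$ is \emph{trapped} if $\bN^{-1}|_Z$ is ample, and every stable map to $X$ of class $\iota_*\beta$ has image in $Z$ and has class $\beta$ there.
\end{definition}

\begin{theorem}[\S\ref{sec:comparison}]\label{thm:comparison}
Let $\beta$ be trapped, and suppose that $m:=2g-2-\int_\beta c_1(\bN)\geq0$. Let $\varsigma$ consist of $n$ contact orders $-1$ followed by $m$ contact orders $-2$. Forgetting the log structure and the last $m$ markings defines a morphism $q\colon\SR_{g,\varsigma}(X,\iota_*\beta)\to\oM_{g,n}(Z,\beta)$, and in the Chow group we have
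\[
q_*[\SR_{g,\varsigma}(X,\iota_*\beta)]^{\red}=(-1)^{m-g}\,m!\cdot[\oM_{g,n}(Z,\beta)]^{\vir}.
\]
\end{theorem}

The condition $m\geq0$ is automatic when $g\geq1$.

\begin{remark}
The idea of recovering the virtual cycle of $Z$ from sections of $\omega_C\otimes f^*\bN^{-1}$ is due to Chang--Li \cite{CL}. A localization formula, writing the cycles of $Z$ as graph sums of twisted and effective cycles of $X$, is announced in \cite{CJR}. Theorem~\ref{thm:comparison} has a single term, and its proof uses neither result.
\end{remark}

\subsection{Universality}

\begin{theorem}[\S\ref{sec:universal}]\label{thm:universal}
Let $Z$ be a smooth projective variety with $\dim Z\geq2$. Then $Z$ is a divisor in a smooth projective variety $X$ such that, both in Chow and in cohomology:
\begin{enumerate}
\item All Gromov--Witten cycles of $X$ are tautological.
\item Every Gromov--Witten cycle of $Z$ on $\oM_{g,n}$ in a nonzero curve class is a nonzero rational multiple of the push-forward of an effective cycle of $(X,Z)$ along a forgetful morphism $\oM_{g,n+m}\to\oM_{g,n}$.
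\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:implies}
Conjecture~\ref{conj:CJR} in cohomology implies Conjecture~\ref{conj:LP}.
\end{corollary}

\begin{remark}
For the variety $X$ that we construct, $[\oM_{g,k}(X,\beta)]^{\vir}=0$ whenever $g\geq1$ and $\beta\neq0$. Thus no general formula can express the push-forward of the reduced cycle as a class capped with the ambient virtual cycle. In contrast, a formula of Pixton type is expected in \cite[\S1.2]{CJR} for the canonical virtual cycle.
\end{remark}

\subsection{Counterexamples in Chow}

Gromov--Witten cycles of target curves need not be tautological in Chow, see \cite[\S0.4]{PZ}. We show that the same zero-cycles occur as effective cycles of surfaces satisfying the hypothesis of Conjecture~\ref{conj:CJR}.

\begin{theorem}[\S\ref{sec:zero}]\label{thm:Chow}
Blow-ups of $\PP^2$ at points and abelian surfaces have tautological Gromov--Witten cycles in Chow. On the other hand:
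\begin{enumerate}
\item For $g\geq1$, the class in $A_0(\oM_{g,n})$ of any smooth pointed curve is a rational multiple of the push-forward of an effective cycle of a blow-up of $\PP^2$.
\item The class in $A_0(\oM_{1,11})$ of any smooth pointed curve is itself an effective cycle of a blow-up of $\PP^2$ at ten points.
\item The class in $A_0(\oM_{2,n})$ of any smooth pointed curve is a rational multiple of an effective cycle of an abelian surface with an ample divisor.
\end{enumerate}
Consequently, Conjecture~\ref{conj:CJR} is false in Chow. It fails on $\oM_{1,11}$, and with $Z$ ample it fails on $\oM_{2,14}$.
\end{theorem}

So in the Chow-valued result of \cite{CJR} for genus one and ample $Z$, neither hypothesis can be dropped. The number $11$ is minimal in genus one, because $A^*(\oM_{1,n})$ is tautological for $n\leq10$ by \cite{Bel}.

\subsection{Plan of the paper}
Section~\ref{sec:recall} collects the facts about punctured R-maps that we need. The comparison formula is proved in Section~\ref{sec:comparison}. It is applied to arbitrary varieties in Section~\ref{sec:universal}, and to zero-cycles in Section~\ref{sec:zero}.

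\subsection{Notations}
We work over $\mathbb C$. Chow and cohomology groups have rational coefficients. A projective bundle $\PP(V)$ parameterizes lines in $V$. Universal curves are denoted by $\pi$, with dualizing sheaf $\omega$ and log dualizing sheaf $\omega^{\log}$. We use the standard properties of the virtual cycles of stable maps \cite{Be}, in particular that they pull back along forgetful morphisms.

\section{Punctured R-maps and their reduced theory}\label{sec:recall}

Fix $(X,\bN,s)$ as above, a genus $g$, and negative contact orders $\varsigma=(c_1,\dots,c_k)$.

\subsection{The target}
We use the target $\infty$ of \cite[\S9.1]{CJR} in rank one. Its underlying stack is $X\times\BC$, and its log structure is given by $\cO(\infty)=\bN\otimes\mathcal L_\omega^{-1}$, where $\mathcal L_\omega$ is the universal line bundle of $\BC$. The superpotential is $s$, and it has order one. The log tangent bundle of $\infty\to\BC$ is the Atiyah bundle
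\[
0\to\cO_X\to\At(\bN)\to T_X\to0 .
\]
The first jet of $s$ is a surjection $ds\colon\At(\bN)\to\bN$. Along $Z$ it factors through the projection of $T_X|_Z$ to the normal bundle. This gives an exact sequence
\begin{equation}\label{eq:atiyah}
0\longrightarrow\At(\bN|_Z)\longrightarrow\At(\bN)|_Z\xrightarrow{\ ds\ }\bN|_Z\longrightarrow0 .
\end{equation}

\subsection{The moduli stacks}
Let $\fPic_{g,k}$ be the stack of $k$-pointed pre-stable curves of genus $g$ with a line bundle $L$. Let $\fM$ be the stack $\fM^{\diamondsuit}_{g,\varsigma}(\infty_\cA)$ of \cite[\S4.1]{CJR}. It parameterizes punctured maps $\mathfrak f$ to the closed point $\infty_\cA$ of $\cA=[\mathbb A^1/\mathbb G_m]$, with uniform maximal and minimal degeneracies. The maximal degeneracy defines a line bundle $\cO(e_{\max})$ on $\fM$. Setting
\[
L=\mathfrak f^*\cO(\infty_\cA)\otimes\omega^{\log}
\]
defines a morphism $\fM\to\fPic_{g,k}$. Our $\SR_{g,\varsigma}(X,\beta)$ is the stack denoted by $\SR^{\diamondsuit}_{g,\varsigma}(\infty,\beta)$ in \cite{CJR}. The following statements are about underlying stacks.

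\begin{enumerate}
\item[(R1)] \cite[\S2.6, \S4.1]{CJR} We have
$\SR_{g,\varsigma}(X,\beta)=\fM\times_{\fPic_{g,k}}\oM_{g,k}(X,\beta)$,
where a stable map $f$ is sent to $L=f^*\bN$.

\item[(R2)] \cite[\S2.4, \S4.1]{CJR} The stack $\fM$ has pure dimension $3g-4+k$. The locus $\fM^\circ$ of smooth domains is open, dense and reduced, and its characteristic monoid is generated by $e_{\max}$. Thus $\fM^\circ$ parameterizes a smooth $k$-pointed curve together with the line bundle $\cO(e_{\max})$ on the base, and on it
\[
\omega\otimes L^{-1}\otimes\pi^*\cO(e_{\max})=\cO\Big(\sum_i(|c_i|-1)p_i\Big).
\]

\item[(R3)] \cite[\S3.3]{CJR} The universal curve over $\fM$ carries a section
\[
\eta\in H^0\big(\omega\otimes L^{-1}\otimes\pi^*\cO(e_{\max})\big)
\]
that is not identically zero on any fiber. It comes from the element $e_{\max}-\mathfrak f^\flat(1)$ of the characteristic sheaf, and it has no poles along the markings because $c_i<0$. Over $\fM^\circ$ it is the canonical section of the divisor in (R2).
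\end{enumerate}

\begin{lemma}\label{lem:proper}
The morphism $\fM\to\fPic_{g,k}$ is proper and of Deligne--Mumford type.
\end{lemma}

\begin{proof}
Imposing uniform extremal degeneracies is proper and representable \cite[\S4.1]{CJR}, so we may work with all punctured maps to $\infty_\cA$. Let $T\to\fPic_{g,k}$ be a morphism from a scheme of finite type. Working \'etale locally, assume that the curve $C\to T$ is projective. Equip $C$ with the rank one log structure given by $L\otimes(\omega^{\log})^{-1}$ and its zero section. Its characteristic sheaf is globally generated. By the properness theorem of \cite[\S3]{ACGS}, the stable punctured maps to this target of genus $g$, fiber class and contact orders $\varsigma$ form a Deligne--Mumford stack that is proper over $T$. It is therefore proper over the separated stack $\oM_{g,k}(C/T,[C])$. The fiber product over $T$ that we need is its base change along the section given by the identity of $C$.
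\end{proof}

\subsection{The obstruction theories}
Write $\SR=\SR_{g,\varsigma}(X,\beta)$.

\begin{enumerate}
\item[(R4)] \cite[\S2.8]{CJR} The canonical perfect obstruction theory of $\SR\to\fM$ is $\EE=R\pi_*f^*\At(\bN)$. It is pulled back from the usual obstruction theory of $\oM_{g,k}(X,\beta)\to\fPic_{g,k}$, and does not depend on $s$.

\item[(R5)] \cite[\S3.3, \S3.4]{CJR} Applying $R^1\pi_*$ to
$\eta\cdot f^*ds\colon f^*\At(\bN)\to\omega\otimes\pi^*\cO(e_{\max})$
gives a surjective cosection $\sigma\colon H^1(\EE)\to\cO(e_{\max})$. The canonical obstruction theory factors through the reduced one, which is the fiber of $\EE\to\cO(e_{\max})[-1]$.
\end{enumerate}

We will use (R5) in the language of cone stacks \cite{BF}. Let $\fE=h^1/h^0(\EE)$, and let $\fE^{\red}\subset\fE$ be the kernel of $\sigma$. The relative intrinsic normal cone $\mathfrak C_{\SR/\fM}\subset\fE$ lies in $\fE^{\red}$, and
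\begin{equation}\label{eq:red}
[\SR]^{\red}=0^!_{\fE^{\red}}[\mathfrak C_{\SR/\fM}].
\end{equation}
By \cite[\S9.2]{CJR}, this cycle has dimension
\begin{equation}\label{eq:dim}
(4-\dim X)(g-1)-\int_\beta c_1(K_X\otimes\bN)+k+\sum_i(c_i+1).
\end{equation}

\section{The comparison formula}\label{sec:comparison}

In this section we prove Theorem~\ref{thm:comparison}. Keeping its notation, we put
\[
a=-\int_\beta c_1(\bN)>0,\qquad m=2g-2+a,\qquad \rho=g-1+a=m-g+1,\qquad k=n+m .
\]
Note that $\rho\geq1$. The idea is that $\fM$ covers a projective bundle over an open part of the Picard stack. Boundary strata then play no role, and the push-forward is computed by a generic degree.

\subsection{The universal projective bundle}

\subsubsection{Negative line bundles}
For $j\geq0$, let $\fP_j\subset\fPic_{g,j}$ be the open substack on which
\begin{enumerate}
\item $L$ has total degree $-a$, and has non-positive degree on each component;
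\item each rational component of degree zero has at least three special points.
\end{enumerate}
This stack is smooth and irreducible of dimension $4g-4+j$. Forgetting a marking, and contracting a component if it then violates (2), identifies $\fP_{j+1}$ with the universal curve over $\fP_j$. This is the construction of \cite{Co}; the bundle $L$ descends because it is trivial on the contracted component. In particular, the forgetful morphisms are proper and representable.

At every point of $\fP_j$ we have $H^0(C,L)=0$. Indeed, a section vanishes on the components of negative degree, and then on all the others by connectedness. Hence $\pi_*L=0$ after any base change, and
\[
F:=R^1\pi_*L
\]
is a vector bundle of rank $\rho$. It is compatible with the forgetful morphisms, and Serre duality gives $F^\vee=\pi_*(\omega\otimes L^{-1})$. We define
\[
\mathbf P:=\PP(F^\vee)\longrightarrow\fP_n,\qquad K:=\ker\big(F\to\cO_{\mathbf P}(1)\big).
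\]

\subsubsection{The covering morphism}
From now on, replace $\fM$ by the preimage of $\fP_k$. This open substack contains $\fM^\circ$. By (R3), the section $\eta$ exhibits $\cO(-e_{\max})$ as a sub-bundle of $F^\vee$. We obtain a morphism over $\fP_n$
\[
u\colon\fM\longrightarrow\mathbf P,\qquad u^*\cO_{\mathbf P}(1)=\cO(e_{\max}).
\]
Under $u$, the quotient $F\to\cO_{\mathbf P}(1)$ pulls back to the Serre pairing with $\eta$.

\begin{lemma}\label{lem:degree}
The morphism $u$ is proper, of Deligne--Mumford type, and of pure degree $m!$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proper}, the composition $\fM\to\fP_k\to\fP_n$ is proper and of Deligne--Mumford type. The same then holds for $u$, since $\mathbf P\to\fP_n$ is separated and representable.

The stack $\mathbf P$ is irreducible of dimension
\[
(4g-4+n)+(\rho-1)=3g-4+k=\dim\fM .
\]
Over the locus of smooth curves, a point of $\mathbf P$ is equivalent to an $n$-pointed curve, an effective divisor $D$ of degree $m$, and the line $\cO_{\mathbf P}(1)$; one recovers $L=\omega(-D)\otimes\pi^*\cO_{\mathbf P}(1)$. Let $\mathbf P^\circ$ be the dense open substack where the curve is smooth, and $D$ is reduced and avoids the markings. By (R2) and (R3), the restriction $\fM^\circ\to\mathbf P^\circ$ is the torsor of orderings of $D$. The complement of $\fM^\circ$ has smaller dimension, so it does not dominate $\mathbf P$.
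\end{proof}

\subsection{Comparison of moduli stacks}
Consider a family $f$ of stable maps to $X$ of class $\iota_*\beta$. Since $\beta$ is trapped, $f^*\bN$ has negative degree on the non-contracted components, and degree zero on the others. So the family maps to $\fP_j$, and $\pi_*f^*\bN=0$. In particular $f^*s=0$, that is, $f$ factors through $Z$ scheme-theoretically. This proves
\begin{equation}\label{eq:same}
\oM_{g,j}(X,\iota_*\beta)=\oM_{g,j}(Z,\beta)
\end{equation}
as stacks, and defines the morphism $q$.

The stability of $f$ is equivalent to condition (2) above. Therefore
\[
\oM_{g,k}(Z,\beta)=\fP_k\times_{\fP_n}\oM_{g,n}(Z,\beta).
\]
Together with (R1), this gives a diagram with Cartesian squares
\begin{equation}\label{diag:main}
\vcenter{\xymatrix{
\SR\ar[r]^{u_Z}\ar[d]&\mathbf P_Z\ar[r]^-{v}\ar[d]&\oM_{g,n}(Z,\beta)\ar[d]\\
\fM\ar[r]^{u}&\mathbf P\ar[r]&\fP_n
}}
\end{equation}
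in which $\SR=\SR_{g,\varsigma}(X,\iota_*\beta)$ and $q=v\circ u_Z$.

\subsection{Comparison of virtual cycles}
The right vertical arrow of \eqref{diag:main} has the perfect obstruction theory
\[
\EE_Z=R\pi_*f^*\At(\bN|_Z).
\]
It defines the usual cycle $[\oM_{g,n}(Z,\beta)]^{\vir}$. Indeed, $\fP_n$ is smooth over the stack of pre-stable curves with relative tangent complex $R\pi_*\cO[1]$, and the Atiyah sequence gives the compatibility with $R\pi_*f^*T_Z$.

The complex $\EE_Z$ is unchanged by inserting contracted rational components. Its pull-back to $\SR$ is thus the obstruction theory (R4) for the pair $(Z,\bN|_Z)$. Denote the resulting cycle by $[\SR]^{\vir}_Z$.

\begin{lemma}\label{lem:push}
$u_{Z,*}[\SR]^{\vir}_Z=m!\cdot v^*[\oM_{g,n}(Z,\beta)]^{\vir}$.
\end{lemma}

\begin{proof}
We use Costello's formula \cite{Co}, in the form of \cite[Theorem 1.1]{HW}. Suppose that a Deligne--Mumford stack with a relative perfect obstruction theory is pulled back along a proper morphism of Deligne--Mumford type and pure degree $d$, between Artin stacks of the same pure dimension. Then the new virtual cycle pushes forward to $d$ times the old one. By Lemma~\ref{lem:degree}, this applies to the left square of \eqref{diag:main} with $d=m!$. The virtual cycle of $\mathbf P_Z$ is the flat pull-back along $v$.
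\end{proof}

\begin{lemma}\label{lem:excess}
$[\SR]^{\red}=c_{\rho-1}(u_Z^*K)\cap[\SR]^{\vir}_Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:same}, we may pull back \eqref{eq:atiyah} along the universal map. Pushing forward gives a distinguished triangle
\[
\EE_Z\longrightarrow\EE\longrightarrow F[-1]\stackrel{[1]}{\longrightarrow}.
\]
Hence $\fE_Z:=h^1/h^0(\EE_Z)$ is the kernel of a surjection $\fE\to F$. Both obstruction theories are obtained by differentiating the universal map, which factors through $Z$. So the embedding of $\mathfrak C_{\SR/\fM}$ in $\fE$ is the composition of its embedding in $\fE_Z$ with the inclusion $\fE_Z\subset\fE$.

By (R5), the cosection $\sigma$ is the composition of $\fE\to F$ with the pairing $\eta\colon F\to\cO(e_{\max})$. The kernel of this pairing is $u_Z^*K$. We therefore have closed embeddings
\[
\mathfrak C_{\SR/\fM}\subset\fE_Z\subset\fE^{\red}\qquad\text{with}\qquad\fE^{\red}/\fE_Z=u_Z^*K .
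\]
The statement follows from \eqref{eq:red} and the excess intersection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
On a fiber $\PP^{\rho-1}$ of $v$ with hyperplane class $h$, we have $c(K)=(1+h)^{-1}$. So $c_{\rho-1}(K)$ has degree $(-1)^{\rho-1}=(-1)^{m-g}$ on the fibers. The two lemmas and the projection formula give
\[
q_*[\SR]^{\red}=m!\cdot v_*\big(c_{\rho-1}(K)\cap v^*[\oM_{g,n}(Z,\beta)]^{\vir}\big)
=(-1)^{m-g}\,m!\cdot[\oM_{g,n}(Z,\beta)]^{\vir}.\qedhere
\]
\end{proof}

\section{Universality of effective cycles}\label{sec:universal}

\subsection{Ambient spaces with tautological cycles}

\begin{lemma}\label{lem:ambient}
For any smooth projective variety $X$, the Gromov--Witten cycles with $g=0$ or $\beta=0$ are tautological in Chow and in cohomology. If $K_X$ is ample and $\dim X\geq3$, then all the other Gromov--Witten cycles vanish.
\end{lemma}

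\begin{proof}
All classes on $\oM_{0,n}$ are tautological by \cite{Ke}. For $\beta=0$, the virtual cycle on $\oM_{g,n}\times X$ is the Euler class of the tensor product of the dual Hodge bundle with $T_X$. The corresponding Gromov--Witten cycles are polynomials in $\lambda$-classes.

Under the last hypothesis, if $g\geq1$ and $\beta$ is nonzero and effective, then $\oM_{g,0}(X,\beta)$ has virtual dimension
\[
(3-\dim X)(g-1)-\int_\beta c_1(K_X)<0 .
\]
Its virtual cycle vanishes, and so does the pull-back $[\oM_{g,n}(X,\beta)]^{\vir}$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:construction}
Any smooth projective variety $Z$ of positive dimension is a divisor in a smooth projective variety $X$ such that, with $\bN=\cO_X(Z)$:
\begin{enumerate}
\item $K_X$ is ample.
\item There is a retraction $r\colon X\to Z$.
\item Every nonzero effective class $\beta\in H_2(Z)$ is trapped, and $\int_\beta c_1(\bN)\leq-2$.
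\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the square of a very ample line bundle on $Z$, chosen so that $K_Z\otimes H$ is ample. The bundle $P=\PP(\cO\oplus H)$ over $Z$ has disjoint sections $Z_0$ and $Z_\infty$, with normal bundles $H^{-1}$ and $H$ respectively. The line bundle $\cO(Z_\infty)$ is globally generated. It is the pull-back of an ample bundle along the morphism from $P$ to the projective cone over $Z$, which contracts $Z_0$ and nothing else. Since $K_P|_{Z_0}=K_Z\otimes H$, the bundle $K_P$ is relatively ample for this contraction. Hence $K_P(bZ_\infty)$ is ample for some $b>0$.

Let $\varphi\colon X\to P$ be the double cover branched along a general member of $|2bZ_\infty|$. This member is smooth, nonempty and disjoint from $Z_0$. So $X$ is smooth and connected, and $K_X=\varphi^*K_P(bZ_\infty)$ is ample. As $\cO(bZ_\infty)|_{Z_0}$ is trivial, $\varphi^{-1}(Z_0)$ is the disjoint union of two copies of $Z_0$. Call them $Z$ and $Z'$. Then $\bN|_Z=H^{-1}$, and the composition $r\colon X\to P\to Z$ is a retraction.

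Let $f$ be a stable map of class $\iota_*\beta$. It has degree zero with respect to $\varphi^*\cO(Z_\infty)$, and its image is a connected curve. So the image lies in $Z$ or in $Z'$. Since
\[
\deg f^*\bN=-\int_\beta c_1(H)\leq-2,
\]
it lies in $Z$. Its class there is $r_*\iota_*\beta=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $X$ as in Proposition~\ref{prop:construction}. Statement (1) is Lemma~\ref{lem:ambient}. For (2), we may assume that $\beta$ is effective. Then Theorem~\ref{thm:comparison} applies in every genus. For classes $\alpha_1,\dots,\alpha_n$ on $Z$, the projection formula gives
\[
q_*\Big(\prod_{i=1}^n\ev_i^*r^*\alpha_i\cap[\SR]^{\red}\Big)
=(-1)^{m-g}\,m!\cdot\prod_{i=1}^n\ev_i^*\alpha_i\cap[\oM_{g,n}(Z,\beta)]^{\vir}.
\]
Now push forward to $\oM_{g,n}$, and note that $\SR\to\oM_{g,n}$ factors through $\oM_{g,n+m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:implies}]
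Conjecture~\ref{conj:LP} holds for curves by \cite{Ja}, and for $\beta=0$ by Lemma~\ref{lem:ambient}. In the remaining cases, apply Conjecture~\ref{conj:CJR} to the pair $(X,Z)$ of Theorem~\ref{thm:universal}. The tautological rings are closed under forgetful push-forwards.
\end{proof}

\section{Effective zero-cycles}\label{sec:zero}

In this section we prove Theorem~\ref{thm:Chow}. For a smooth curve $C$ of genus $g\geq1$, write $C[n]=\oM_{g,n}(C,[C])$. The space $C[0]$ is a reduced point of virtual dimension zero. So $C[n]$ is the Fulton--MacPherson space, and its virtual cycle is its fundamental class. The evaluation $C[n]\to C^n$ is an isomorphism away from the diagonals. Thus for distinct points $x_1,\dots,x_n\in C$ we have
\begin{equation}\label{eq:FM}
\prod_{i=1}^n\ev_i^*[x_i]\cap\big[C[n]\big]=[(C,x_1,\dots,x_n)].
\end{equation}

\subsection{The ambient surfaces}

\begin{lemma}\label{lem:surfaces}
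Let $X$ be a blow-up of $\PP^2$ at finitely many points, or an abelian surface. Then the Gromov--Witten cycles of $X$ are tautological in Chow.
\end{lemma}

\begin{proof}
On an abelian surface, the holomorphic symplectic form gives a surjective cosection for every $\beta\neq0$. The virtual cycle then vanishes by \cite{KL}, and Lemma~\ref{lem:ambient} covers $\beta=0$.

For blow-ups, let $B_0$ be a point and $\mathcal X_0=\PP^2$. Inductively, let $B_{j+1}=\mathcal X_j$, and let $\mathcal X_{j+1}\to B_{j+1}$ be the blow-up of $\mathcal X_j\times_{B_j}\mathcal X_j$ along the diagonal. Then $\mathcal X_j\to B_j$ is a smooth projective family over a smooth projective rational base. Its fibers include every blow-up of $\PP^2$ at $j$ points, and also a toric surface. The Chow ring of each fiber is generated by the line class and the exceptional classes, all of which extend to $\mathcal X_j$.

Fix a curve class and insertions, and form the relative Gromov--Witten cycle on $\oM_{g,n}\times B_j$. Its Gysin restriction at a point of $B_j$ is the Gromov--Witten cycle of the fiber. All points of $B_j$ are rationally equivalent, so all these restrictions agree in $A_*(\oM_{g,n})$. For the toric fiber, the cycle is tautological by virtual localization \cite{GP}.
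\end{proof}

\subsection{Rational surfaces}

\subsubsection{Arbitrary genus}\label{sss:any}
Let $(C,x_1,\dots,x_n)$ be a smooth pointed curve of genus $g\geq1$. Choose a nodal plane model of $C$ on which the $x_i$ are smooth points. Blow up the nodes, the points $x_i$, and enough further points of the curve to obtain a surface $X$ in which the strict transform $Z\cong C$ has $Z^2<0$.

An effective curve of class $[Z]$ meets $Z$ negatively, so it contains $Z$ and hence equals $Z$. Thus $[Z]$ is trapped. The exceptional divisor $E_i$ over $x_i$ restricts to the point $x_i$ on $Z$. By Theorem~\ref{thm:comparison} and \eqref{eq:FM}, the class
\begin{equation}\label{eq:zero-cycle}
\prod_{i=1}^n\ev_i^*[E_i]\cap[\SR_{g,\varsigma}(X,[Z])]^{\red}
\end{equation}
pushes forward to $(-1)^{m-g}\,m!\cdot[(C,x_1,\dots,x_n)]$ on $\oM_{g,n}$. This proves Theorem~\ref{thm:Chow}\,(1).

\subsubsection{Genus one}
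Let $(C,x_1,\dots,x_{10},y)$ be a smooth pointed curve of genus one. Choose a line bundle $M$ of degree three with
\[
M^{\otimes3}\cong\cO_C(x_1+\dots+x_{10}-y).
\]
Embed $C$ as a plane cubic by $M$, and let $X$ be the blow-up at $x_1,\dots,x_{10}$. For the strict transform $Z\cong C$ we have $\bN|_Z\cong\cO_C(-y)$. We are in the situation of \S\ref{sss:any} with $n=10$ and $m=g=1$. So \eqref{eq:zero-cycle} is a zero-cycle of degree one.

We claim that $\ev_{11}=y$ at every point of $\SR$. Through the morphism $\fM\to\fP_0$ forgetting all markings, we may regard $\eta$ as a fiberwise nonzero section of $\omega\otimes L^{-1}\otimes\pi^*\cO(e_{\max})$ on the stabilized curve. It vanishes at the image of the last marking over the dense substack $\fM^\circ$, hence over all of $\fM$. At a point of $\SR$, the stabilized curve is $C$ and $\omega\otimes L^{-1}\cong\cO_C(y)$. A nonzero section of this bundle vanishes only at $y$, which proves the claim.

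Thus the push-forward of \eqref{eq:zero-cycle} to $C[11]$ is represented by a cycle on the fiber over $(x_1,\dots,x_{10},y)$. This fiber is a single point. The effective cycle is therefore $[(C,x_1,\dots,x_{10},y)]$, which proves Theorem~\ref{thm:Chow}\,(2).

\subsection{The ample case}
Let $(C,x_1,\dots,x_n)$ be a smooth pointed curve of genus two. Let $X$ be the Jacobian of $C$, and $Z=\Theta\cong C$ a theta divisor. We take $g=2$ and $\beta=[\Theta]$. Since $\Theta^2=2g-2$, the balancing condition holds when all contact orders are $-1$. Write $\SR_n$ for the corresponding stack with $n$ markings.

\begin{lemma}\label{lem:theta}
There is a rational number $c>0$ such that $[\SR_n]^{\red}$ pushes forward to $c\cdot\big[\Theta[n]\big]$ in $\oM_{2,n}(X,\beta)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
First let $n=0$. Every effective curve of class $\beta$ is a translate $\Theta_t$ of $\Theta$. So an unmarked stable map of genus two and class $\beta$ is an isomorphism onto some $\Theta_t$. By (R1) and (R2), it lifts to $\SR_0$ if and only if
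\[
\cO(\Theta)|_{\Theta_t}\cong\omega_{\Theta_t}=\cO(\Theta_t)|_{\Theta_t},
\]
and then the lift is unique. The polarization is principal, and the restriction $\Pic^0(X)\to\Pic^0(\Theta_t)$ is an isomorphism. Hence the condition holds exactly for $t=0$, and $\SR_0$ has a single point.

By \eqref{eq:dim}, the reduced virtual dimension is zero as well. Since $\fM^\circ$ is smooth, $\SR_0$ is a local complete intersection whose reduced virtual cycle is its fundamental cycle. This proves the case $n=0$.

By the fundamental class axiom \cite[\S7.1]{CJR}, the reduced cycle with one more marking of contact order $-1$ pushes forward, on the universal curve, to the flat pull-back of the original reduced cycle. The axiom is stated for the stacks with uniform maximal degeneracy only, but our cycles push forward to those by \cite[\S4.1]{CJR}. So the images of the $[\SR_n]^{\red}$ in the spaces $\oM_{2,n}(X,\beta)$ are related by forgetful pull-back. The same holds for the cycles $\big[\Theta[n]\big]$.
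\end{proof}

The restrictions to $\Theta$ of the bundles $\cO(\Theta_t)$ exhaust $\Pic^2(C)$. Choose divisors $D_i$ on $X$ with $D_i|_\Theta\sim2x_i$. By Lemma~\ref{lem:theta} and \eqref{eq:FM}, the effective cycle with insertions $D_1,\dots,D_n$ equals
\[
2^nc\cdot[(C,x_1,\dots,x_n)]\in A_0(\oM_{2,n}).
\]
This proves Theorem~\ref{thm:Chow}\,(3).

\subsection{Non-tautological effective cycles}
The spaces $\oM_{1,11}$ and $\oM_{2,14}$ carry nonzero holomorphic forms of degrees $11$ and $17$ respectively, see \cite{FP13}. By the Mumford--Roitman theorem, their groups of zero-cycles have infinite rank, as recalled in the introduction of \cite{MR}. These groups are spanned by the classes of smooth pointed curves, because a zero-cycle can be moved into any dense open subset. The tautological rings are finite dimensional.

Hence each of the two spaces contains a smooth pointed curve whose class is not tautological. By parts (2) and (3), a nonzero multiple of this class is an effective cycle of one of the surfaces in Lemma~\ref{lem:surfaces}. This completes the proof of Theorem~\ref{thm:Chow}.\qed

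\end{document}
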